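\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ub}{{\underline{\beta}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Invariants of continuous automorphisms\\ and the higher-dimensional Contou-Carr\`ere symbol}
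\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all regular functions of finitely many iterated Laurent series that are invariant under continuous automorphisms, over $\Z$ and over any ring of positive characteristic. The graded ring of invariants is generated by coefficients of higher-dimensional Contou-Carr\`ere symbols, and it is a polynomial ring on explicit generators. The functions are not assumed to be multilinear or multiplicative. The result is new already for Laurent series in one variable, where it fails over~$\Q$.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to find all functions of a finite collection of iterated Laurent series that do not depend on the choice of local parameters.

\medskip

For a ring $A$, put $\LL^n(A):=A((t_1))\ldots((t_n))$. The basic example of such a function is the Contou-Carr\`ere symbol $CC_n$. It sends $n+1$ units of $\LL^n(A)$ to a unit of $A$, multiplicatively in each argument and functorially in $A$. The symbol is due to Contou-Carr\`ere~\cite{CC} and Deligne~\cite{Del} for $n=1$ and to Osipov and Zhu~\cite{OZ} for $n=2$. The theory for all $n$ was developed by Gorchinskiy and Osipov~\cite{GO1} and by Braunling, Groechenig, and Wolfson~\cite{BGW}. The tame symbol, the residue, and the Witt pairing of higher local class field theory are specializations of $CC_n$. In~\cite{GO3}, Gorchinskiy and Osipov proved that $CC_n$ is preserved by all continuous automorphisms of the $A$-algebra~$\LL^n(A)$.

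One would like to know what else is preserved. The known converses to the theorem of~\cite{GO3} concern functions of exactly $n+1$ arguments which are linear or multiplicative in each of them. Osipov and Zhu characterized the form $\res(f_0\,df_1\wedge\ldots\wedge df_n)$ by its invariance for $n\leqslant 2$ in characteristic zero, see~\cite[Lem.\,5.7, 5.8]{OZ}. Levashev extended this to all $n$ over rings with enough units, see~\cite[Theor.\,4]{L1}, and to all rings for $n=1$, see~\cite{L2}. He also proved that over a torsion-free ring, an invariant polymultiplicative function of $n+1$ units is a power of $CC_n$, up to a factor that depends only on valuations, see~\cite[Theor.\,1]{L1}.

There are further related results for $n=1$ in characteristic zero. Kapranov and Vasserot~\cite{KV} identified the factorizing functions on a formal loop space with closed $2$-forms. Iohara and Mathieu~\cite{IM} classified the bilinear maps between modules of tensor densities that commute with the Witt algebra. For functionals of paths and loops, see~\cite{Ch,DPR,CDF}.

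\medskip

Our main result describes all invariants of any number $s$ of series, with no linearity, multiplicativity, or factorization assumed, see Theorem~\ref{theor:main}. Let $k$ be a ring whose additive group has no non-zero divisible subgroups. For instance, $k$ can be $\Z$, any finitely generated ring, or any ring of positive characteristic. Consider functions $F\colon\LL^n(A)^s\to A$ that are functorial in a $k$-algebra $A$ and invariant under continuous automorphisms. Such a function is the sum of its multihomogeneous components, and these components span a graded ring $I(k)$. We prove that $I(k)$ is generated by the coefficients of the power series
\begin{equation}\label{eq:intro}
CC_n\big(1-z_0f^{\gamma_0},\ldots,1-z_nf^{\gamma_n}\big)\in A[[z_0,\ldots,z_n]]\,,
\end{equation}
where $f^{\gamma_0},\ldots,f^{\gamma_n}$ are monomials in $f_1,\ldots,f_s$. We also prove that $I(k)$ is a polynomial ring on explicit generators, see Definition~\ref{defin:gen}. In each multidegree with $r\geqslant 1$ non-zero entries, there are $\binom{r-1}{n}$ generators. They identify $\Spec I(k)$ with a product of copies of the group scheme of big Witt vectors.

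These are the first and the second fundamental theorems of invariant theory for the group of continuous automorphisms. The generators play the same role as the coefficients of characteristic polynomials in Donkin's theorem on invariants of matrices~\cite{Do} and in the theory of multisymmetric functions~\cite{Va}.

As applications, we describe the invariants of any number of units that are topologically close to $1$ (Corollary~\ref{cor:units}), extend the transformation law of~\cite{GO3} under continuous endomorphisms to all invariants (Corollary~\ref{cor:end}), and find the invariant multilinear forms in any number of arguments on $k((t_1))\ldots((t_n))$ for an infinite field $k$ of positive characteristic (Corollary~\ref{cor:field}).

The condition on $k$ cannot be omitted. For $n=1$ and $k=\Q$, there is an invariant of the type of an iterated integral which is not a polynomial in the symbols, see Example~\ref{ex:Q}. We do not classify the invariants over $\Q$ here. Nor do we treat functions that are defined only on units of non-zero valuation.

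\medskip

Statements about the Contou-Carr\`ere symbol over $\Z$ are usually proved by passing to $\Q$-algebras. Because of the above example, we pass instead to characteristic $p$, for each prime $p$. A homogeneous invariant is a linear functional on the coordinate ring of a product of symmetric powers of the torus $\gm^n$. We filter such functionals by their supports on diagonals, as in Gelfand--Fuks theory, see~\cite{Fu}. The main point is that the leading term of an invariant along a diagonal is a sum of products of residues, see Proposition~\ref{prop:symbol}. To prove this, we take coinvariants of Frobenius kernels of the automorphism group. These coinvariants are coherent sheaves, so they can be studied at each point separately. At a point, only one weight space matters, and we compute it in Section~\ref{sec:local}. This gives an upper bound for the dimension of the space of invariants of each multidegree. The symbols attain the bound by Section~\ref{sec:gen}.

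\section{Preliminaries and notation}\label{sec:prel}

All rings are commutative and unital, and $0\in\N$. We fix integers $n,s\geqslant 1$. We write $\one$ for a vector $(1,\ldots,1)$ of any length, $e_i$ for standard basis vectors, and $dt$ for $dt_1\wedge\ldots\wedge dt_n$.

Order $\Z^n$ lexicographically, comparing the last coordinates first. The ring $\LL^n(A)$ consists of the series $\sum_{l\in\Z^n}a_lt^l$ with well-ordered support. An element of $\Z^n$ has only finitely many representations as a sum of a given number of elements of a given well-ordered set. A series is topologically nilpotent if and only if its part $\sum_{l\leqslant 0}a_lt^l$ is nilpotent. The series $1+f$ with $f$ topologically nilpotent form a group $(L^n\gm)^\sharp(A)$, which is preserved by continuous automorphisms. See~\cite[\S\S\,3, 4]{GO1} for this and for the topology on $\LL^n(A)$. We use the following results.

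\begin{itemize}
\item[(a)] For $g_1,\ldots,g_n\in(L^n\gm)^\sharp(A)$, there is a unique continuous automorphism of the $A$-algebra $\LL^n(A)$ with $t_\nu\mapsto t_\nu g_\nu$. Continuous endomorphisms extend along ring homomorphisms $A\to A'$. A continuous endomorphism $\phi$ has a degree $\deg\phi$, which is a locally constant integer-valued function on $\Spec A$ and is equal to $1$ for automorphisms. See~\cite[Theor.\,4.7, \S\,5, Theor.\,6.8]{GO2}.

\item[(b)] The residue $\res\big(\sum a_lt^l\,dt\big):=a_{-\one}$ is invariant under continuous automorphisms, see~\cite[Cor.\,5.4]{GO2}.

\item[(c)] The symbol $CC_n$ is defined over all rings and is functorial. If $A$ is a $\Q$-algebra and $g_0\in(L^n\gm)^\sharp(A)$, then by~\cite[Theor.\,8.17]{GO1},
$$
CC_n(g_0,\ldots,g_n)=\exp\res\Big(\log(g_0)\,\frac{dg_1}{g_1}\wedge\ldots\wedge\frac{dg_n}{g_n}\Big)\,.
$$

\item[(d)] For a continuous endomorphism $\phi$, we have by~\cite[Theor.\,3.1]{GO3} that
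$$
CC_n\big(\phi(g_0),\ldots,\phi(g_n)\big)=CC_n(g_0,\ldots,g_n)^{\deg\phi}\,.
$$
\end{itemize}

Let $k$ be a ring. A \emph{regular function} over $k$ is a collection of maps $F\colon\LL^n(A)^s\to A$ which is functorial in a $k$-algebra $A$. Write $f=(f_1,\ldots,f_s)$ and $f_i=\sum a_{i,l}t^l$. By the Yoneda lemma, $F$ is a formal $k$-linear combination of monomials in the $a_{i,l}$ such that, for each well-ordered set $\Sigma$, only finitely many of its terms have all their indices $l$ in $\Sigma$. A monomial has a \emph{multidegree} $\beta\in\N^s$, where $\beta_i$ is its degree in $f_i$. It also has a \emph{weight} in $\Z^n$, which is the sum of its indices $l$. Thus $F=\sum_\beta F_\beta$, where $F_\beta$ has multidegree $\beta$ and the sum is finite at each $f$.

We call $F$ \emph{invariant} if $F(\phi(f))=F(f)$ for all $A$, all $f$, and all continuous automorphisms $\phi$ of the $A$-algebra $\LL^n(A)$. Then each $F_\beta$ is invariant, since $F_\beta(f)$ is the coefficient of $z^\beta$ in $F(z_1f_1,\ldots,z_sf_s)\in A[z_1,\ldots,z_s]$. Let $I_\beta(k)$ be the module of invariants of multidegree $\beta$, and put $I(k):=\bigoplus_\beta I_\beta(k)$.

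\medskip

Put $R:=k[t_1^{\pm1},\ldots,t_n^{\pm1}]$, $T:=\Spec R$, and $|\beta|:=\sum\beta_i$. The group ${\mathfrak S}_\beta:=\prod{\mathfrak S}_{\beta_i}$ permutes the factors of $R^{\otimes|\beta|}$. Put
$$
B_\beta:=\Gamma^\beta R:=\big(R^{\otimes|\beta|}\big)^{{\mathfrak S}_\beta}\,.
$$
This algebra has a basis of orbit sums, so its formation commutes with change of $k$. Arbitrary formal combinations $F$ of monomials of multidegree $\beta$ are the same as linear functionals on $B_\beta$. Namely, the value of $F$ at a collection $f$ of Laurent polynomials is the value of the functional at $f_1^{\otimes\beta_1}\otimes\ldots\otimes f_s^{\otimes\beta_s}$. We use the same identification with a polynomial ring in place of $R$.

Let $G(A)$ be the group of automorphisms
\begin{equation}\label{eq:G}
t_\nu\longmapsto t_\nu+h_\nu\,,\qquad h_\nu\in(t_1\cdots t_n)^2A[t_1,\ldots,t_n]\,,
\end{equation}
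such that all coefficients of the $h_\nu$ are nilpotent. It acts on Laurent polynomials and, by~(a), on $\LL^n(A)$. Hence the elements of $I_\beta(k)$ are functionals on $B_\beta$ that are invariant under the group functor $G$.

\medskip

Let $\Omega^r_\beta$ be the module of polynomial $r$-forms in $x_1,\ldots,x_s$ of multidegree $\beta$, where $x_i$ and $dx_i$ have multidegree $e_i$. Put $S(\beta):=\{i:\beta_i>0\}$. Identifying $e_i$ with $dx_i/x_i$, we have
$$
\Omega^r_\beta=x^\beta\cdot\textstyle\bigwedge^r k^{S(\beta)}\,,\qquad d(x^\beta\xi)=x^\beta\,\beta\wedge\xi\,.
$$
By~(b), a form $\omega\in\Omega^n_\beta$ defines an invariant
$$
\rho(\omega)\in I_\beta(k)\,,\qquad \rho(\omega)(f):=\res(f^*\omega)\,.
$$
For $\beta\ne0$, put $W_\beta:=\rho(\Omega^n_\beta)$ and $r(\beta):=\binom{|S(\beta)|-1}{n}$. A vector $\alpha\in\N^s$ is \emph{primitive} if the greatest common divisor of its entries is $1$.

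\begin{lemma}\label{lem:res}
Let $k$ be a field and let $\beta=m\alpha$, where $\alpha$ is primitive and $m\geqslant1$. Then $\rho(x^\beta\xi)=0$ if and only if $\alpha\wedge\xi=0$. In particular, $\dim W_\beta=r(\beta)$.
\end{lemma}
\begin{proof}
Put $S:=S(\beta)$. The image of $\alpha$ in $k^S$ is non-zero. If $\alpha\wedge\xi=0$, then $\xi$ is a $k$-linear combination of integral elements $\alpha\wedge\xi'$. The form $m\,x^\beta\alpha\wedge\xi'$ is exact. Hence $\rho(x^\beta\alpha\wedge\xi')$ vanishes over $\Z$, and so over $k$.

Conversely, take a homomorphism $\lambda\colon\Z^S/\Z\alpha\to\Z^n$ and put $f_i:=t^{\lambda(e_i)}$ for $i\in S$. Then $\rho(x^\beta\xi)(f)=(\bigwedge^n\lambda)(\xi)$. The functionals $\bigwedge^n\lambda$ span the dual of $\bigwedge^n(k^S/k\alpha)$, which proves the lemma.
\end{proof}

Now let $k$ be an algebraically closed field. A linear functional on a finitely generated $k$-algebra $B$ is \emph{supported} on a closed set $Y\subset\Spec B$ if it vanishes on an ideal whose zero set lies in $Y$. The smallest such $Y$ is the zero set of the largest ideal in the kernel. We call it the \emph{support}. Only the zero functional has empty support.

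A closed point of $\Spec B_\beta$ is a collection of effective zero-cycles on $T$ of degrees $\beta_1,\ldots,\beta_s$. We call the finite set of points of $T$ that occur in these cycles its \emph{underlying set}.

A \emph{decomposition} of $\beta$ is a sequence $\ub=(\beta^1,\ldots,\beta^j)$ of non-zero vectors of $\N^s$ with sum $\beta$. Accordingly, we divide the factors of $R^{\otimes|\beta|}$ into $j$ \emph{blocks} and obtain finite extensions
$$
B_\beta\subset B_\ub:=B_{\beta^1}\otimes\ldots\otimes B_{\beta^j}\subset R^{\otimes|\beta|}\,.
$$
Summation over ${\mathfrak S}_\beta/\prod_b{\mathfrak S}_{\beta^b}$ defines a $B_\beta$-linear $G$-equivariant map ${\rm tr}\colon B_\ub\to B_\beta$. For a functional $F$ on $B_\beta$, put $F_\ub:=F\circ{\rm tr}$. This is the component of $F(f^1+\ldots+f^j)$ that has multidegree $\beta^b$ in the collection $f^b$ for each $b$.

We need two closed subsets of $\Spec B_\ub$. The set $D$ is the locus where the underlying sets of two different blocks meet. The set $\Delta$ is the locus where the underlying set of each block is a single point. For two factors $a,a'$ of $R^{\otimes|\beta|}$, let ${\mathfrak i}_{aa'}$ be the ideal of the corresponding diagonal. Let $\mathfrak i$ be the product of the ${\mathfrak i}_{aa'}$ over all pairs $a,a'$ in different blocks. The image of the zero set of $\mathfrak i$ in $\Spec B_\ub$ is $D$.

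\begin{lemma}\label{lem:sep}
If an element of $I_{\beta^1}(k)\otimes\ldots\otimes I_{\beta^j}(k)$, regarded as a functional on $B_\ub$, is supported on $D$, then it is zero.
\end{lemma}
\begin{proof}
Invariants are preserved by rescalings of $t_1,\ldots,t_n$. So the support is stable under the group $T(k)^j$, which rescales each block separately. No orbit of this group is contained in $D$.
\end{proof}

\section{Invariants given by the higher-dimensional Contou-Carr\`ere symbol}\label{sec:gen}

Take non-zero vectors $\gamma_0,\ldots,\gamma_n\in\N^s$ and $f\in\LL^n(A)^s$. The elements $1-z_\nu f^{\gamma_\nu}$ are invertible over each ring $A[z_0,\ldots,z_n]/(z_0,\ldots,z_n)^N$. Passing to the limit over $N$, we obtain the power series~\eqref{eq:intro}. Its constant term is $1$, and by~(d), its coefficients are invariants over $\Z$. By~(c), its logarithm over $\Q$ is
\begin{equation}\label{eq:log}
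(-1)^{n+1}\sum_{m_0,\ldots,m_n\geqslant1}\frac{z_0^{m_0}\cdots z_n^{m_n}}{m_0}\;\rho\big(x^{m_0\gamma_0+\ldots+m_n\gamma_n}\,\gamma_1\wedge\ldots\wedge\gamma_n\big)\,.
\end{equation}
In particular, the coefficients are homogeneous.

A power series in $z_0,\ldots,z_n$ with constant term $1$ is uniquely a product $\prod(1-w_\mu z^\mu)$ over non-zero $\mu\in\N^{n+1}$, and the $w_\mu$ are integer polynomials in its coefficients. Keep the factors with $\mu\in\N\one$ and replace $z_0\cdots z_n$ by a single variable $z$. We call the result the \emph{diagonal part}. Over $\Q$, this operation keeps exactly the diagonal terms of the logarithm. Hence it is multiplicative over $\Q$, and so over any ring.

Let $\alpha$ be primitive with $|S(\alpha)|>n$, and take $i_1<\ldots<i_n$ in $S(\alpha)$. Put $\gamma_\nu:=e_{i_\nu}$ for $\nu\geqslant1$, $\gamma_0:=\alpha-\sum_\nu e_{i_\nu}$, and $\xi:=e_{i_1}\wedge\ldots\wedge e_{i_n}$. By~\eqref{eq:log}, the diagonal part of~\eqref{eq:intro}, raised to the power $(-1)^{n+1}$, equals
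\begin{equation}\label{eq:C}
C_{\alpha,\xi}(z):=\exp\Big(\sum_{m\geqslant1}\rho(x^{m\alpha}\xi)\,\frac{z^m}{m}\Big)=1+\sum_{m\geqslant1}c_{\alpha,\xi,m}\,z^m\,.
\end{equation}
Formula~\eqref{eq:C} makes sense for every $\xi\in\bigwedge^n\Z^{S(\alpha)}$ and takes sums of elements $\xi$ to products. Therefore each $c_{\alpha,\xi,m}$ is an integer polynomial in coefficients of the series~\eqref{eq:intro}, and it belongs to $I_{m\alpha}(\Z)$.

\begin{defin}\label{defin:gen}
For each primitive $\alpha$, choose a set $\Xi_\alpha\subset\bigwedge^n\Z^{S(\alpha)}$ that maps bijectively onto a basis of $\bigwedge^n(\Z^{S(\alpha)}/\Z\alpha)$. The \emph{basic invariants} are the functions $c_{\alpha,\xi,m}$ with $\alpha$ primitive, $\xi\in\Xi_\alpha$, and $m\geqslant1$. Let $N_\beta$ be the number of monomials of multidegree $\beta$ in the basic invariants.
\end{defin}

There are exactly $r(\beta)$ basic invariants of each multidegree $\beta\ne0$.

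\begin{prop}\label{prop:indep}
The basic invariants are algebraically independent over any field $k$.
\end{prop}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $\Lambda_\Z$ be the graded polynomial ring on symbols $c_{\alpha,\xi,m}$, with the coproduct $\delta$ for which all series $C_{\alpha,\xi}(z)$ are group-like. It is a tensor product of copies of the Hopf algebra of symmetric functions. Let $\theta\colon\Lambda_\Z\to I(\Z)$ be the evaluation map. We keep this notation after a change of scalars. By~\eqref{eq:C}, the map $\theta$ sends the power sums $p_{\alpha,\xi,m}$ to $\rho(x^{m\alpha}\xi)$.

Let $v\in\Lambda_\Z$ have multidegree $\beta$ and let $\ub=(\beta^1,\beta^2)$ be a decomposition. Denote by $(\delta v)_\ub$ the corresponding component of $\delta v$. We claim that the functional
\begin{equation}\label{eq:diff}
\theta(v)_\ub-(\theta\otimes\theta)\big((\delta v)_\ub\big)
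\end{equation}
vanishes on the ideal ${\mathfrak i}^{n+1}\cap B_\ub$, taken over $\Z$. This can be checked over $\Q$, so we may assume that $v$ is a product of power sums. Then~\eqref{eq:diff} is a component of
$$
\prod_i\rho(\omega_i)(f^1+f^2)-\prod_i\big(\rho(\omega_i)(f^1)+\rho(\omega_i)(f^2)\big)
$$
for some forms $\omega_i$. This is a sum of products of residues, and in each product some residue involves both $f^1$ and $f^2$. Such a product is the restriction of a functional on $R^{\otimes|\beta|}$ given by the same formula. Each residue factors through a differential operator of order at most $n$ followed by restriction to a diagonal. So the product vanishes on ${\mathfrak i}_{aa'}^{n+1}$ for some $a,a'$ in different blocks, and the claim follows. After base change to $k$, the above ideal has zero set $D$. Thus~\eqref{eq:diff} is supported on $D$ for every $v\in\Lambda_k$ of multidegree~$\beta$.

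Suppose that $v\in\Lambda_k$ is a non-zero homogeneous element of $\ker\theta$ with $|\beta|$ minimal. By Lemma~\ref{lem:sep}, we have $(\theta\otimes\theta)((\delta v)_\ub)=0$. By minimality, $(\delta v)_\ub=0$ for all $\ub=(\beta^1,\beta^2)$. So $v$ is a primitive element of the Hopf algebra~$\Lambda_k$.

The Hopf algebra of symmetric functions is self-dual over $\Z$ and has one polynomial generator in each positive degree, see~\cite[Ch.\,I, \S\,5, Ex.\,25]{Ma}. Hence over any field, its primitive elements of degree $m$ form a line. This line is spanned by the $m$-th power sum, which is non-zero over any field. It follows that $v=\sum_{\xi\in\Xi_\alpha}a_\xi\,p_{\alpha,\xi,m}$, where $\beta=m\alpha$. Then $\theta(v)\ne0$ by Lemma~\ref{lem:res}, a contradiction.
\end{proof}

\section{Local invariants of Frobenius kernels}\label{sec:local}

In this section and the next, $k$ is an algebraically closed field of characteristic $p$. The letters $q$ and $Q$, with or without indices, denote powers of $p$ greater than~$1$.

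Put $k[y]:=k[y_1,\ldots,y_n]$. For a $k$-algebra $A$, let $H(A)$ be the group of automorphisms $y_\nu\mapsto y_\nu+h_\nu$ of $A[y]$, where the $h_\nu$ are arbitrary polynomials with nilpotent coefficients. Define subgroups $H_q\subset H$ and $G_q\subset G$ by the condition that the $q$-th power of every coefficient of every $h_\nu$ is zero. They are the kernels of the actions on the $q$-th powers of the variables, so they are normal. The group $H_q$ contains the translations $\boldsymbol\alpha_q^n$ and the rescalings $\boldsymbol\mu_q^n$.

For an $n$-form $\eta$ in the variables $y$, let $\res_q(\eta)$ be the coefficient of $y^{(q-1)\one}dy$. Since $\res_q(\eta)=\res(y^{-q\one}\eta)$, this functional is $H_q$-invariant by~(a) and~(b).

For $\eta=\sum a_lt^l\,dt\in\Omega^n_R$ and $\tau\in T(k)$, let $\res_{q,\tau}(\eta)$ be the value of $\res_q$ on the Taylor expansion of $\eta$ in $y=t-\tau$. For $e\in\Z$, the binomial coefficient $\binom{e}{q-1}$ equals $1$ in $k$ if $e\equiv-1\pmod q$, and equals $0$ otherwise. So $\res_{q,\tau}(\eta)=\sum_l a_{ql+(q-1)\one}\,\tau^{ql}$, which is a form of the iterated Cartier operator. Writing $R^q$ for the subring of $q$-th powers, we obtain
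\begin{equation}\label{eq:cartier}
\res_{q,\tau}(\eta)=0\ \text{ for all }\tau\quad\Longleftrightarrow\quad\res(\psi\eta)=0\ \text{ for all }\psi\in R^q\,.
\end{equation}

Let $V_{\beta,q}$ be the space of $H_q$-invariant polynomial functions on $k[y]^s$ of multidegree $\beta$ and weight $q\one$. These functions involve only finitely many Taylor coefficients. A form $\omega\in\Omega^n_\beta$ defines an element $\rho_q(\omega)\in V_{\beta,q}$ by $\rho_q(\omega)(f):=\res_q(f^*\omega)$.

\begin{lemma}\label{lem:variation}
For $\Phi\in V_{\beta,q}$, there are forms $\eta_i\in\Omega^n_{\beta-e_i}$, $i\in S(\beta)$, such that the differential of $\Phi$ at $f$ in the direction $h=(h_1,\ldots,h_s)$ is $\sum_i\res_q(h_i\,f^*\eta_i)$.
\end{lemma}
\begin{proof}
Write the differential as $\sum_i\Phi_i(f;h_i)$. Each $\Phi_i$ is an $H_q$-invariant functional of weight $q\one$ on $k[y]\otimes\Gamma^{\beta-e_i}k[y]$. Keep the variables $y$ of the first tensor factor, and replace the variables of all other factors by their differences with $y$. The space keeps the same form and grading, but translations now act only on the first factor.

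An $\boldsymbol\alpha_q^n$-invariant functional on $k[y]$ vanishes on $y^l$ unless $l\equiv-\one\pmod q$. Indeed, in one variable, the coefficients of $\ve,\ldots,\ve^{q-1}$ in $(y+\ve)^{qa+q-1}$ are $\pm y^{qa+q-2},\ldots,\pm y^{qa}$. As the total weight is $q\one$, only $l=(q-1)\one$ contributes to $\Phi_i$. Therefore
$$
\Phi_i(f;h)=\res_q\big(h\,{\mathcal E}_i(f)\big)\,,\qquad {\mathcal E}_i(f):=E_i\big(f(y+\cdot)\big)\,dy\,,
$$
where $E_i$ is a polynomial function on $k[y]^s$ of multidegree $\beta-e_i$ and weight $\one$.

For $g\in H_q(A)$, the invariance of $\Phi_i$ and of $\res_q$ gives
$$
\res_q\big(g(h)\,{\mathcal E}_i(gf)\big)=\res_q\big(g(h)\,g({\mathcal E}_i(f))\big)\,.
$$
Choose $h$ with $g(h)=y^{(q-1)\one}$. We see that ${\mathcal E}_i(gf)$ and $g({\mathcal E}_i(f))$ agree at the origin. Thus $E_i(gf)=E_i(f)$ if $g$ fixes the origin and has Jacobian $1$ there. We apply this twice, with $\ve^2=0$.

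First, fix $\nu$ and write $f=f^{(0)}+y_\nu f^{(1)}+\ldots$, where $f^{(0)}$ and $f^{(1)}$ do not involve $y_\nu$. Because of its weight, $E_i$ depends only on $f^{(0)}$ and $f^{(1)}$, and it is linear in $f^{(1)}$. Let $\psi$ be a polynomial in the other variables with $\psi(0)=0$. The substitution $y_\nu\mapsto y_\nu(1+\ve\psi)$ fixes $f^{(0)}$ and multiplies $f^{(1)}$ by $1+\ve\psi$. Hence $E_i$ depends on $f^{(1)}$ only through $f^{(1)}(0)$. This holds for all $\nu$. So $E_i$ is a function of $f(0)$ and of the $n$ vectors $\partial_\nu f(0)$, linear in each of these vectors.

Second, the substitutions $y_\nu\mapsto y_\nu+\ve y_\mu$ with $\mu\ne\nu$ show that $E_i$ is alternating in these vectors. This means that ${\mathcal E}_i(f)=f^*\eta_i$ for an $n$-form $\eta_i$.
\end{proof}

\begin{prop}\label{prop:local}
If $q>|\beta|>0$, then $V_{\beta,q}=\rho_q(\Omega^n_\beta)$.
\end{prop}
\begin{proof}
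By~\eqref{eq:cartier}, the equality $\rho_q(\omega)=0$ implies $\rho(\omega)=0$. So $\dim\rho_q(\Omega^n_\beta)\geqslant r(\beta)$ by Lemma~\ref{lem:res}. It remains to show that $\dim V_{\beta,q}\leqslant r(\beta)$, which we do by induction on $|\beta|$. Take $\Phi\in V_{\beta,q}$ and forms $\eta_i$ as in Lemma~\ref{lem:variation}. Euler's identity reads
\begin{equation}\label{eq:euler}
\beta_i\,\Phi=\rho_q(x_i\eta_i)\,.
\end{equation}

Suppose that some $\beta_i$ is prime to $p$. Then $\rho_q$ is surjective by~\eqref{eq:euler}. It vanishes on exact forms, and $\Omega^n_\beta/d\Omega^{n-1}_\beta\simeq\bigwedge^n(k^{S(\beta)}/k\beta)$ has dimension $r(\beta)$.

Suppose now that $p$ divides all $\beta_i$. Invariance of $\Phi$ under $y_\nu\mapsto y_\nu+\ve y^{(q-1)\one}$, where $\ve^2=0$, shows that $\sum_i\partial_\nu f_i\cdot f^*\eta_i$ vanishes at the origin for all $f$ and $\nu$. So the tensor $\sum_i dx_i\otimes\eta_i$ is alternating in all its $n+1$ arguments. Hence there is $\xi\in\bigwedge^{n+1}k^{S(\beta)}$ with $x_i\eta_i=x^\beta\iota_{e_i}\xi$, where $\iota$ denotes contraction.

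By~\eqref{eq:euler}, we have $\rho_q(x^\beta\iota_v\xi)=0$ for all $v\in k^{S(\beta)}$. Let $\alpha$ be the primitive vector proportional to $\beta$. Lemma~\ref{lem:res} gives $\alpha\wedge\iota_v\xi=0$. Applying $\iota_v$, we get $\langle v,\alpha\rangle\,\iota_v\xi=0$. The vectors $v$ with $\langle v,\alpha\rangle\ne0$ span $k^{S(\beta)}$, so $\xi=0$.

Thus the differential of $\Phi$ is zero, and $\Phi=\Psi^p$ for a polynomial $\Psi$ of multidegree $\beta/p$ and weight $(q/p)\one$. Let $g$ be a substitution $y_\nu\mapsto y_\nu+h_\nu$ whose coefficients $\ve_1,\ldots,\ve_N$ are indeterminates. The $p$-th power of $\Psi(gf)-\Psi(f)$ lies in the ideal $(\ve_1^q,\ldots,\ve_N^q)$. So this difference lies in $(\ve_1^{q/p},\ldots,\ve_N^{q/p})$, that is, $\Psi\in V_{\beta/p,q/p}$. By induction, $\dim V_{\beta,q}\leqslant r(\beta/p)=r(\beta)$.
\end{proof}

\section{Leading terms of invariants along diagonals}\label{sec:diag}

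Fix a decomposition $\ub=(\beta^1,\ldots,\beta^j)$ of $\beta$ and put $W_\ub:=W_{\beta^1}\otimes\ldots\otimes W_{\beta^j}$. This section proves the following statement.

\begin{prop}\label{prop:symbol}
Let $F$ be a $G$-invariant functional on $B_\ub$ supported on $D\cup\Delta$. Then there is a unique $\lambda\in W_\ub$ such that $F-\lambda$ is supported on $D$.
\end{prop}

We work on an infinitesimal neighborhood of $\Delta$. Fix a power $Q_0$ of $p$. Let $E_b$ be the tensor product of $|\beta^b|$ copies of $R$ over $R^{Q_0}$, and let $M_b\subset E_b$ be the image of $B_{\beta^b}$.

The algebra $M_b$ contains $R^Q$ for large $Q$. Indeed, take $i$ with $\beta^b_i>0$, and let $p^e$ be the largest power of $p$ dividing $\beta^b_i$. For $\psi\in R^{Q_0}$, the $p^e$-th elementary symmetric function of the copies of $\psi$ in the corresponding $\beta^b_i$ factors maps to $\binom{\beta^b_i}{p^e}\psi^{p^e}$. This binomial coefficient is non-zero in $k$.

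Fix $Q\geqslant Q_0$ that works for all $b$. For $q\geqslant Q$, we have finite extensions of algebras with an action of $G$
$$
\OO_q:=(R^q)^{\otimes j}\ \subset\ M:=M_1\otimes\ldots\otimes M_j\ \subset\ E:=E_1\otimes\ldots\otimes E_j\,.
$$
The $q$-th powers of elements of $E$ lie in $\OO_q$. So we identify the spectra of all three algebras, as topological spaces, with $T^j$.

Suppose that a group functor $K$ acts on a vector space $V$. Let $[K,V]$ be the span of the coefficients of all elements $gv-v\in A\otimes V$ with respect to a basis of $A$, where $g\in K(A)$ and $v\in V$. Put $V_K:=V/[K,V]$. Each element of $G(A)$ or $H(A)$ is defined over a finite-dimensional subalgebra, so we may always take $A$ finite-dimensional.

For $q\geqslant Q$, a \emph{module of level $q$} is a quotient $V=V'/V''$, where $V''\subset V'$ are $G$-stable $\OO_q$-submodules of $E$. It is finitely generated, and it also has level $q'$ for any $q'\geqslant q$. Its support in $T^j$ does not depend on the level. The group $G_q$ is normal in $G$ and acts $\OO_q$-linearly. Hence $V_{G_q}$ is again a module of level~$q$.

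\medskip

Take a point $\tau=(\tau_1,\ldots,\tau_j)\in T^j(k)$, and let $Z\subset T(k)$ be the set of its distinct coordinates. On each tensor factor in the $b$-th block, use the variables $y=t-\tau_b$. Let $E_\tau\subset E$ be the subalgebra generated by all these variables. It is dense in the completion $\widehat E$ of $E$ at $\tau$. For $q\geqslant Q$, the $q$-th powers of the variables depend only on the block, and we denote them by $y_{b,\nu}^q\in\OO_q$.

The product $H^Z$ acts on $E_\tau$: the factor indexed by $\zeta\in Z$ acts on the variables of all blocks with $\tau_b=\zeta$. This action extends continuously to $\widehat E$, because the coefficients of the substitutions are nilpotent. In the same way, $E_\tau$ is graded by weights in $(\N^n)^Z$. For a module $V=V'/V''$ of level $q$, put
$$
V_\tau:=(\widehat{V'}\cap E_\tau)\big/(\widehat{V''}\cap E_\tau)\,,
$$
where a hat denotes closure in $\widehat E$.

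\begin{lemma}\label{lem:loc}
The space $V_\tau$ is a finitely generated graded module over $k[y^q_{b,\nu}]$ with a compatible action of $H^Z$. Its completion is the completion of $V$ at $\tau$. Moreover, $(V_{G_q})_\tau=(V_\tau)_{H_q^Z}$.
\end{lemma}
\begin{proof}
Expansion at the points of $Z$ gives a homomorphism $G\to H^Z$ that is compatible with the actions and sends $G_q$ to $H_q^Z$. The function $t_1\cdots t_n$ does not vanish on $Z$. By the Chinese remainder theorem, any element of $H^Z(A)$ agrees up to any given order in $y$ with the image of an element of $G(A)$. The interpolation is $k$-linear in the coefficients, so the same holds for $H_q^Z$ and $G_q$. Consequently, $\widehat{V'}$ is $H^Z$-stable, and the spaces $[G_q,V']$ and $[H_q^Z,\widehat{V'}]$ have the same closure.

The group $H^Z$ contains the formal completion of the torus that defines the grading. Distinct characters remain linearly independent on this completion. So an $H^Z$-stable subspace of $E_\tau$ is graded, and a closed $H^Z$-stable subspace of $\widehat E$ is the product of its homogeneous components. The closures $\widehat{V'}$ and $\widehat{V''}$ are the completions of $V'$ and $V''$ at $\tau$, which gives the first two assertions. Finally, $[H_q^Z,V'_\tau]$ is graded and is dense in the closure of $[G_q,V']$. Hence it equals $[G_q,V']_\tau$, which gives the last assertion.
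\end{proof}

For each $\zeta\in Z$, choose a block $b(\zeta)$ with $\tau_{b(\zeta)}=\zeta$. Let $Y^q$ denote the collection of the $n|Z|$ elements $y^q_{b(\zeta),\nu}$.

\begin{lemma}\label{lem:hopf}
Let $V$ be a module of level $q$ on which $G_q$ acts trivially. Let $V^0\subset V_\tau$ be the graded subspace fixed by all translations in $H^Z$. Then $V_\tau=k[Y^q]\otimes V^0$. For $q'\geqslant q$, the subspace
$$
Y^{(q'-q)\one}\,k[Y^{q'}]\otimes V^0
$$
maps onto $(V_{G_{q'}})_\tau$.
\end{lemma}
\begin{proof}
Translations act on $E_\tau$ polynomially, so $V_\tau$ is a representation of the algebraic group ${\mathbb G}_a^{n|Z|}$. By Lemma~\ref{lem:loc}, the subgroup $\boldsymbol\alpha_q^{n|Z|}$ acts trivially. Thus $V_\tau$ is a Hopf module over the coordinate ring $k[Y^q]$ of the quotient group. The first assertion is the fundamental theorem on Hopf modules, see~\cite[Theor.\,4.1.1]{Sw}.

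The binomial computation in the proof of Lemma~\ref{lem:variation}, applied to the variables $Y^q$, shows that $Y^{(q'-q)\one}k[Y^{q'}]$ maps onto the $\boldsymbol\alpha_{q'}^{n|Z|}$-coinvariants of $k[Y^q]$. The second assertion now follows from Lemma~\ref{lem:loc}.
\end{proof}

The next lemma reduces the vanishing of global coinvariants to one weight space at each point.

\begin{lemma}\label{lem:vanish}
Let $V$ be a module of level $q$ on which $G_q$ acts trivially. Suppose that for every $\tau$, the component of weight $q\one\in(\N^n)^Z$ in $V_\tau$ is zero. Then $V_G=0$.
\end{lemma}
\begin{proof}
Suppose that $V_G\ne0$. Then the modules $V_{G_{q'}}$, $q'\geqslant q$, are non-zero. Their supports form a decreasing sequence of closed subsets of $T^j$. So there is $q_1$ such that for all $q'\geqslant q_1$, the support is the same non-empty set $X$. Choose $\tau\in X(k)$ with $|Z|$ maximal.

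Coordinates that are distinct at $\tau$ are distinct near $\tau$. By maximality, coordinates that are equal at $\tau$ are equal on a neighborhood of $\tau$ in $X$. Hence for some $q_2\geqslant q_1$, the elements
\begin{equation}\label{eq:differences}
y_{b,\nu}^{q_2}-y_{b(\tau_b),\nu}^{q_2}
\end{equation}
annihilate $(V_{G_{q_1}})_\tau$. These elements are fixed by translations, so they act on $V^0$. Let $\overline V$ be the quotient of $V^0$ by the sum of their images. The space $V^0\simeq V_\tau/(Y^q)V_\tau$ is finitely generated over the polynomial ring in the differences $y_{b,\nu}^q-y^q_{b(\tau_b),\nu}$, and the elements~\eqref{eq:differences} are powers of these differences. So $\overline V$ is finite-dimensional.

By Lemma~\ref{lem:hopf}, for each $q'\geqslant q_1$ the non-zero space $(V_{G_{q'}})_\tau$ is a graded quotient of $Y^{(q'-q)\one}k[Y^{q'}]\otimes\overline V$. All weights of this quotient are divisible by $q'$, because $\boldsymbol\mu_{q'}^{n|Z|}$ acts on it trivially. Thus for each large $q'$, the space $\overline V$ has a weight congruent to $q\one$ modulo $q'$. It has only finitely many weights, so one of them equals $q\one$. This contradicts the assumption.
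\end{proof}

A form $\omega_b\in\Omega^n_{\beta^b}$ defines a linear map $B_{\beta^b}\to\Omega^n_R$, corresponding to $f\mapsto f^*\omega_b$. It is the restriction of a linear combination of maps on $R^{\otimes|\beta^b|}$, each of which applies $d$ to $n$ of the factors and then multiplies all factors. These maps are $R^p$-linear in each factor, so they descend to $E_b$. Hence a collection $\omega=(\omega_1,\ldots,\omega_j)$ defines an $\OO_Q$-linear map
$$
M\longrightarrow(\Omega^n_R)^{\otimes j}\,,\qquad v\longmapsto\omega(v)\,.
$$
Its composition with $\res^{\otimes j}$ is $\rho(\omega_1)\otimes\ldots\otimes\rho(\omega_j)$. In particular, the elements of $W_\ub$ descend to $G$-invariant functionals on $M$.

Let $J\subset\OO_Q$ be the product of the ideals of the diagonals $\tau_b=\tau_{b'}$, $b<b'$. This ideal is $G$-stable. For $j=1$, it is the unit ideal.

\begin{lemma}\label{lem:key}
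For $N>n$, every $G$-invariant functional on $P:=J^NM$ is the restriction of an element of $W_\ub$.
\end{lemma}
\begin{proof}
For $q\geqslant Q$ with $q>|\beta|$, put
$$
P^{(q)}:=\{v\in P\ :\ \lambda(\OO_q\,v)=0\ \text{ for all }\lambda\in W_\ub\}\,.
$$
The functionals $\lambda$ are $G$-invariant, the group $G$ preserves $\OO_q$, and $G_q$ fixes it. So $P^{(q)}$ is a $G$-stable $\OO_q$-submodule that contains $[G_q,P]$. We check that
$$
V:=P^{(q)}/[G_q,P]\ \subset\ P_{G_q}
$$
satisfies the assumption of Lemma~\ref{lem:vanish}. There are two cases.

Suppose first that $\tau_b=\tau_{b'}=\zeta$ for some $b\ne b'$. Call the sum of the $n$ coordinates of a weight that are indexed by $\zeta$ its $\zeta$-degree. The ideal $J$ lies in the ideal generated by the elements $y_{b,\nu}^Q-y_{b',\nu}^Q$. So all weights of $P_\tau$ have $\zeta$-degree at least $NQ$. By Lemma~\ref{lem:hopf}, applied to the module $P_{G_Q}$ of level $Q$, all weights of $(P_{G_q})_\tau$ have $\zeta$-degree at least
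$$
n(q-Q)+NQ>nq\,.
$$
Hence the weight $q\one$ does not occur in $V_\tau\subset(P_{G_q})_\tau$.

Suppose now that the $\tau_b$ are distinct. Then $P_\tau=M_\tau$. The algebra $B_{\beta^b}$ is obtained from $\Gamma^{\beta^b}k[t]$ by inverting the product of all variables, which does not vanish at $\tau_b$. So the graded image of $\bigotimes_b\Gamma^{\beta^b}k[y]$ is dense in $\widehat M$, and therefore it equals $M_\tau$. By Lemma~\ref{lem:loc}, the space $(P_{G_q})_\tau$ is a quotient of $\bigotimes_b\big(\Gamma^{\beta^b}k[y]\big)_{H_q}$. Thus every functional on its component of weight $q\one$ is given by an element of $\bigotimes_bV_{\beta^b,q}$. By Proposition~\ref{prop:local}, such an element is a linear combination of the functionals
$$
v\longmapsto\big(\res_{q,\tau_1}\otimes\ldots\otimes\res_{q,\tau_j}\big)\big(\omega(v)\big)\,.
$$
These functionals are defined on all of $M$ and vanish on $y_{b,\nu}^qM$, so they extend continuously to $\widehat M$. They vanish on $P^{(q)}$ by~\eqref{eq:cartier}, applied to the torus $T^j$. Hence they vanish on $(P^{(q)})_\tau$, and the component of weight $q\one$ in $V_\tau$ is zero.

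By Lemma~\ref{lem:vanish}, we have $V_G=0$. So a $G$-invariant functional on $P$ vanishes on $P^{(q)}$ for all large $q$.

Let $v\in P$ be annihilated by $W_\ub$. The forms $\omega(v)$ have zero residue and span a finite-dimensional space of forms with Laurent polynomial coefficients. For large $q$, their products with all monomials in $\OO_q$ have zero residue as well, so $v\in P^{(q)}$. Thus our functional vanishes on the common kernel of the finite-dimensional space $W_\ub|_P$. Hence it belongs to this space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
Uniqueness follows from Lemma~\ref{lem:sep}. The ideal ${\mathfrak d}:={\mathfrak i}\cap B_\ub$ is $G$-stable and has zero set $D$. Let $\mathfrak e$ be the ideal of $\Delta$. By assumption, $F$ vanishes on ${\mathfrak d}^a{\mathfrak e}^a$ for some $a$.

The kernel of $R^{\otimes|\beta|}\to E$ is generated by $Q_0$-th powers of functions that vanish on the preimage of $\Delta$. For large $Q_0$, it lies in any prescribed power of ${\mathfrak e}R^{\otimes|\beta|}$. By the Artin--Rees lemma, we can choose $Q_0$ so that the kernel $\mathfrak a$ of $B_\ub\to M$ lies in ${\mathfrak e}^a$. By the same lemma, ${\mathfrak d}^{a'}\cap{\mathfrak a}\subset{\mathfrak d}^a{\mathfrak a}$ for some $a'$.

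It follows that the restriction of $F$ to ${\mathfrak d}^{a'}$ descends to a $G$-invariant functional on the ideal ${\mathfrak d}^{a'}M$. This ideal has the same zero set as $JM$, so it contains $J^NM$ for some $N>n$. Let $\lambda\in W_\ub$ be given by Lemma~\ref{lem:key}. Then $F-\lambda$ vanishes on the intersection of ${\mathfrak d}^{a'}$ with the preimage of $J^NM$. This intersection is an ideal with zero set $D$.
\end{proof}

\section{The ring of invariants}\label{sec:main}

\begin{prop}\label{prop:bound}
Let $k$ be an algebraically closed field of positive characteristic. Then the space of $G$-invariant functionals on $B_\beta$ has dimension at most $N_\beta$.
\end{prop}
\begin{proof}
We may assume that $\beta\ne0$. Let $X_j\subset\Spec B_\beta$ be the closed locus where the underlying set has at most $j$ elements. Let ${\mathcal F}_j$ be the space of $G$-invariant functionals supported on $X_j$. Then ${\mathcal F}_0=0$, and ${\mathcal F}_{|\beta|}$ is the space of all $G$-invariant functionals.

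Take $F\in{\mathcal F}_j$ and a decomposition $\ub$ with $j$ blocks. The preimage of $X_j$ in $\Spec B_\ub$ lies in $D\cup\Delta$. Since ${\rm tr}$ is $B_\beta$-linear, $F_\ub$ is supported on $D\cup\Delta$. Let $\sigma_\ub(F)\in W_\ub$ be the element attached to $F_\ub$ by Proposition~\ref{prop:symbol}. Put $W:=\bigoplus_{\gamma\ne0}W_\gamma$. Taking all $\ub$ together, we obtain a linear map
$$
\sigma\colon{\mathcal F}_j\longrightarrow(W^{\otimes j})_\beta\,.
$$
The expression $F(f^1+\ldots+f^j)$ is symmetric in $f^1,\ldots,f^j$. By the uniqueness in Proposition~\ref{prop:symbol}, the image of $\sigma$ consists of symmetric tensors.

We claim that $\ker\sigma\subset{\mathcal F}_{j-1}$. Let $\sigma(F)=0$ and let $w$ be a closed point of $X_j\smallsetminus X_{j-1}$. Its underlying set consists of $j$ points, and their multiplicities define a decomposition $\ub$. Let $\widetilde w\in T^{|\beta|}$ be the lift of $w$ that places the $b$-th block at the $b$-th point. Let $w'$ be the image of $\widetilde w$ in $\Spec B_\ub$. Then $w'\notin D$. The stabilizer of $\widetilde w$ in ${\mathfrak S}_\beta$ is exactly $\prod_b{\mathfrak S}_{\beta^b}$, and $\widetilde w$ is the only point over $w'$.

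The functional $F_\ub$ vanishes on an ideal $\mathfrak b$ whose zero set lies in $D$. Choose $v\in\mathfrak b$ that equals $1$ at $w'$ and $0$ at the other points over $w$. Then ${\rm tr}(v)$ equals $1$ at $w$. As $F$ vanishes on the ideal ${\rm tr}({\mathfrak b})$, the point $w$ is not in the support of $F$. This proves the claim.

Hence $\dim{\mathcal F}_j/{\mathcal F}_{j-1}$ is at most the dimension of the space of symmetric tensors in $(W^{\otimes j})_\beta$. By Lemma~\ref{lem:res}, a homogeneous basis of $W$ has as many elements of each multidegree as there are basic invariants. So this dimension is the number of monomials of multidegree $\beta$ in the basic invariants that have $j$ factors. It remains to sum over $j$.
\end{proof}

\begin{theor}\label{theor:main}
Let $n,s\geqslant1$, and let $k$ be a ring whose additive group has no non-zero divisible subgroups. Then $I(k)$ is the polynomial $k$-algebra freely generated by the basic invariants $c_{\alpha,\xi,m}$. In particular, it is generated by the coefficients of the Contou-Carr\`ere symbols~\eqref{eq:intro}. Moreover, every $G$-invariant functional on $B_\beta$ belongs to $I_\beta(k)$.
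\end{theor}
\begin{proof}
Take $B_\beta$ over $\Z$. Let $g$ be a substitution~\eqref{eq:G} whose coefficients are indeterminates, and let $v\in B_\beta$. Then $gv-v$ is a power series in these indeterminates with coefficients in $B_\beta$. Let $U_\beta$ be the quotient of $B_\beta$ by the subgroup generated by all such coefficients. For any ring $k'$, the $G$-invariant functionals over $k'$ form the module $\Hom_\Z(U_\beta,k')$.

The monomials of multidegree $\beta$ in the basic invariants define a homomorphism
$$
\pi\colon U_\beta\longrightarrow\Z^{N_\beta}\,.
$$
For each prime $p$, its reduction modulo $p$ is surjective by Proposition~\ref{prop:indep}. By Proposition~\ref{prop:bound}, we have $\dim U_\beta/pU_\beta\leqslant N_\beta$, so the reduction is bijective.

The cokernel of $\pi$ is finitely generated and vanishes modulo every prime, so it is zero. Hence $U_\beta\simeq\Z^{N_\beta}\oplus\ker\pi$. Then $\ker\pi$ vanishes modulo every prime, that is, it is divisible. By the assumption on $k$, we have $\Hom_\Z(\ker\pi,k)=0$. Thus the monomials in the basic invariants form a basis of $\Hom_\Z(U_\beta,k)$. They belong to the submodule $I_\beta(k)$, and the theorem follows.
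\end{proof}

In the next two corollaries, $k$ is as in Theorem~\ref{theor:main}.

\begin{corol}\label{cor:units}
Let $F\colon(L^n\gm)^\sharp(A)^s\to A$ be functorial in a $k$-algebra $A$ and invariant under continuous automorphisms. Then there are unique polynomials $F_\beta$ of multidegree $\beta$ in the basic invariants such that
$$
F(1+f_1,\ldots,1+f_s)=\sum_\beta F_\beta(f)
$$
for all topologically nilpotent $f_1,\ldots,f_s$, the sum being finite at each such $f$.
\end{corol}
\begin{proof}
Fix a well-ordered set $\Sigma$ and $N\geqslant1$. Consider the collections $f$ with supports in $\Sigma$ such that $\big(\sum_{l\leqslant0}a_{i,l}t^l\big)^N=0$ for all $i$. They are represented by the quotient of $k[a_{i,l}:l\in\Sigma]$ by a multihomogeneous ideal generated in degree $N$. The function $F$ gives an element of this quotient, and its components of degree less than $N$ are well-defined polynomials. These polynomials are compatible as $\Sigma$ and $N$ grow. So they define regular functions $F_\beta$ whose sum is $F$.

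For arbitrary $f\in\LL^n(A)^s$, the value $F_\beta(f)$ is the coefficient of $z^\beta$ in $F(1+z_1f_1,\ldots,1+z_sf_s)$, computed over $A[z_1,\ldots,z_s]/(z_1,\ldots,z_s)^{|\beta|+1}$. Hence $F_\beta$ is unique and invariant. Now apply Theorem~\ref{theor:main}.
\end{proof}

For $e\geqslant1$, let $[e]$ be the endomorphism of the $k$-algebra $I(k)$ that sends each series $C_{\alpha,\xi}(z)$, $\xi\in\Xi_\alpha$, to its $e$-th power. It is well defined by Theorem~\ref{theor:main}. It corresponds to multiplication by $e$ in the product of the groups of big Witt vectors.

\begin{corol}\label{cor:end}
Let $\phi$ be a continuous endomorphism of the $A$-algebra $\LL^n(A)$ of constant degree $e$. Then $F(\phi(f))=([e]F)(f)$ for all $F\in I(k)$. In particular, this value depends on $\phi$ only through its degree.
\end{corol}
\begin{proof}
For the basic invariants, this follows from~(d) and the multiplicativity of the diagonal part. They generate $I(k)$.
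\end{proof}

The next corollary involves neither functoriality nor nilpotents. For $s=n+1$, it is a case of~\cite[Theor.\,4]{L1}.

\begin{corol}\label{cor:field}
Let $k$ be an infinite field of positive characteristic and let $K:=k((t_1))\ldots((t_n))$. Consider the $k$-multilinear forms $K^s\to k$ that are continuous in each argument and invariant under the continuous $k$-automorphisms of $K$. This space is spanned by the products $\prod_b\res(f^*\omega_b)$, where $\{1,\ldots,s\}=\bigsqcup_bS_b$ is a partition and $\omega_b$ is an $n$-form of degree one in each variable $x_i$, $i\in S_b$, which involves no other variables. Its dimension is the sum of $\prod_b\binom{|S_b|-1}{n}$ over all partitions.
\end{corol}
\begin{proof}
Let $u$ be such a form. Since $k$ is infinite, rescalings of the variables show that $u(t^{l_1},\ldots,t^{l_s})=0$ unless $l_1+\ldots+l_s=0$. So the values of $u$ on monomials define a regular function $F$ of multidegree $\one$ and weight zero. When all arguments but one are fixed, $F$ has the form $f\mapsto\res(fg\,dt)$ with $g\in K$, which is continuous. Laurent polynomials are dense in $K$, so $u=F$ on $K^s$.

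By~(a), a substitution~\eqref{eq:G} with arbitrary coefficients defines a continuous automorphism $\phi$. For $f\in R^s$, the difference $F(\phi(f))-F(f)$ is a polynomial in these coefficients. It vanishes for all their values in $k$, so it is zero. Thus $F$ is $G$-invariant, and Theorem~\ref{theor:main} applies. A monomial of multidegree $\one$ in the basic invariants involves only the residues $c_{\alpha,\xi,1}=\rho(x^\alpha\xi)$, and the sets $S(\alpha)$ of its factors form a partition. Conversely, all the products in the statement are invariant and continuous in each argument.
\end{proof}

\begin{examp}\label{ex:small}
Let $k$ be as in Theorem~\ref{theor:main}. If $s\leqslant n$, then all invariants are constant. If $s=n+1$, then there is one basic invariant in each multidegree with all entries positive, and there are no others. For $n=1$ and $s=2$, the basic invariants of multidegrees $(1,1)$ and $(2,2)$ can be taken to be
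$$
c_1=\res(f_1\,df_2)\,,\qquad c_2=\tfrac12\Big(\res(f_1\,df_2)^2+\res(f_1^2f_2\,df_2)\Big)\,.
$$
Over a field of characteristic $2$, the polynomials in residues of multidegree $(2,2)$ are the multiples of $c_1^2$, and $c_2$ is not among them. So residues alone do not generate the ring of invariants.
\end{examp}

\begin{rmk}
Exponentials of residues such as~\eqref{eq:C} have integer coefficients, cf.~\cite[\S\,8.6]{GO1} and~\cite[Rem.\,4.8]{GO3}. Theorem~\ref{theor:main} gives a converse. Suppose that a rational polynomial in the residues $\rho(\omega)$ has integer coefficients as a function of the $a_{i,l}$. Then it is $G$-invariant over $\Z$, so it is an integer polynomial in the basic invariants. Thus every universal polynomial congruence between these residues follows from the integrality of the Contou-Carr\`ere symbol.
\end{rmk}

\begin{examp}\label{ex:Q}
Theorem~\ref{theor:main} fails for $n=1$ and $k=\Q$. The following function is an algebraic version of a combination of Chen's iterated integrals~\cite{Ch} over a circle. For forms $\omega=\sum a_lt^l\,dt/t$ and $\omega'=\sum a'_lt^l\,dt/t$ over a $\Q$-algebra $A$, put
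$$
\langle\omega,\omega'\rangle:=\sum_{l\ne0}\frac{a_l\,a'_{-l}}{l}\,.
$$
This pairing is alternating. It is invariant on forms with zero residue, since there $\langle d\psi,\omega'\rangle=\res(\psi\omega')$. For three forms $\omega_b$ with residues $r_b$, put
$$
F:=r_1\langle\omega_2,\omega_3\rangle+r_2\langle\omega_3,\omega_1\rangle+r_3\langle\omega_1,\omega_2\rangle\,.
$$
Then $r_1F=\langle r_1\omega_2-r_2\omega_1,\,r_1\omega_3-r_3\omega_1\rangle$ is invariant. If we pass to $A[z]$ and replace $\omega_1$ by $\omega_1+z\,dt/t$, then $r_1$ is not a zero divisor. Cancelling it and putting $z=0$, we see that $F$ is invariant.

Taking $\omega_1=f_1\,df_2$, $\omega_2=f_3\,df_4$, and $\omega_3=f_5\,df_6$, we obtain an invariant of six series over $\Q$. Its value at $(t^{-1},t,t^{l-1},t,t^{-l-1},t)$ is $1/l$ for every $l\ne0$. A rational polynomial in the basic invariants has bounded denominators on Laurent polynomials with integer coefficients. So $F$ is not such a polynomial.
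\end{examp}

\begin{thebibliography}{99}

\bibitem{BGW} O.\,Braunling, M.\,Groechenig, J.\,Wolfson, \emph{A generalized Contou-Carr\`ere symbol and its reciprocity laws in higher dimensions}, arXiv:1410.3451.

\bibitem{CDF} P.-E.\,Chaput, D.\,Dos Santos Ferreira, V.\,F\'eray, \emph{Functionals commuting with reparametrizations}, arXiv:2611.30506.

\bibitem{Ch} K.-T.\,Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83} (1977), 831--879.

\bibitem{CC} C.\,Contou-Carr\`ere, \emph{Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 318} (1994), 743--746.

\bibitem{Del} P.\,Deligne, \emph{Le symbole mod\'er\'e}, Publ. Math. IH\'ES {\bf 73} (1991), 147--181.

\bibitem{DPR} J.\,Diehl, R.\,Prei\ss, J.\,Reizenstein, \emph{Conjugation, loop and closure invariants of the iterated-integrals signature}, arXiv:2412.19670.

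\bibitem{Do} S.\,Donkin, \emph{Invariants of several matrices}, Invent. Math. {\bf 110} (1992), 389--401.

\bibitem{Fu} D.\,B.\,Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{GO1} S.\,Gorchinskiy, D.\,Osipov, \emph{A higher-dimensional Contou-Carr\`ere symbol: local theory}, Sb. Math. {\bf 206} (2015); arXiv:1505.03829.

\bibitem{GO2} S.\,Gorchinskiy, D.\,Osipov, \emph{Continuous homomorphisms between algebras of iterated Laurent series over a ring}, Proc. Steklov Inst. Math. {\bf 294} (2016), 47--66; arXiv:1604.07005.

\bibitem{GO3} S.\,Gorchinskiy, D.\,Osipov, \emph{Higher-dimensional Contou-Carr\`ere symbol and continuous automorphisms}, Funct. Anal. Appl. {\bf 50} (2016); arXiv:1604.08049.

\bibitem{IM} K.\,Iohara, O.\,Mathieu, \emph{A global version of Grozman's theorem}, arXiv:1204.0695.

\bibitem{KV} M.\,Kapranov, E.\,Vasserot, \emph{Formal loops III: Factorizing functions and the Radon transform}, arXiv:math/0510476.

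\bibitem{L1} V.\,Levashev, \emph{Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carr\`ere symbol}, Mat. Sb. {\bf 217}:4 (2026), 106--136; arXiv:2601.10335.

\bibitem{L2} V.\,Levashev, \emph{Pairings on the algebra of Laurent series over a ring}, arXiv:2609.06010.

\bibitem{Ma} I.\,G.\,Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{OZ} D.\,Osipov, X.\,Zhu, \emph{The two-dimensional Contou-Carr\`ere symbol and reciprocity laws}, J. Algebraic Geom. {\bf 25} (2016), 703--774.

\bibitem{Sw} M.\,E.\,Sweedler, \emph{Hopf algebras}, W.\,A.\,Benjamin, New York, 1969.

\bibitem{Va} F.\,Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst. Fourier {\bf 55} (2005), 717--731.

\end{thebibliography}

\end{document}
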